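\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{clm}[thm]{Claim}

\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title{A short proof of the Grzesik--Kielak theorem\\ on the number of shortest odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grzesik and Kielak proved that, for odd $k\ge7$, an $n$-vertex graph with no odd cycle shorter than $k$ has at most $(n/k)^k$ cycles of length $k$, with equality only for the balanced blow-up of $C_k$. We give a simpler proof. It builds a cycle starting from two opposite vertices, after which each further vertex costs, on average, at most half of a degree. An additional rounding argument gives the exact maximum and all extremal graphs for every $n\ge k$.
\end{abstract}

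\section{Introduction}

A \emph{blow-up} of $C_k$ is obtained by replacing its vertices with independent sets, called parts, and its edges with complete bipartite graphs. It is \emph{balanced} if the sizes of the parts differ by at most one. Erd\H{o}s~\cite{Erdos} asked in 1984 whether balanced blow-ups of $C_5$ have the most pentagons among triangle-free graphs of a given order. Gy\H{o}ri~\cite{Gyori} came within about three percent of the expected bound $(n/5)^5$. The bound itself was established with flag algebras by Grzesik~\cite{Grzesik} and by Hatami, Hladk\'y, Kr\'al', Norine, and Razborov~\cite{HHKNR}. Lidick\'y and Pfender~\cite{LP} later found the extremal graphs for all~$n$: they are the balanced blow-ups and one graph on eight vertices, noticed by Michael.

The subject of this note is the analogue for longer odd cycles.

\begin{thm}[Grzesik and Kielak~\cite{GK}]\label{thm:main}
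Let $k\ge7$ be odd, and let $G$ be an $n$-vertex graph with no odd cycle shorter than $k$. Then $G$ has at most $(n/k)^k$ cycles of length $k$. Equality holds if and only if $k$ divides $n$ and $G$ is the balanced blow-up of $C_k$.
\end{thm}

We give a new, self-contained proof of Theorem~\ref{thm:main}. With a short extra step, it also yields the exact result for every number of vertices.

\begin{thm}\label{thm:exact}
Let $k\ge7$ be odd and let $n\ge k$. Among $n$-vertex graphs with no odd cycle shorter than $k$, those with the most $k$-cycles are precisely the balanced blow-ups of $C_k$.
\end{thm}

These questions belong to the study of the generalized Tur\'an number $\ex(n,T,H)$, the largest number of copies of $T$ in an $H$-free graph on $n$ vertices~\cite{AS}. Grzesik and Kielak deduced from Theorem~\ref{thm:main} the asymptotics of $\ex(n,C_k,C_{k-2})$, and Beke and Janzer~\cite{BJ} determined this number exactly for large $n$. The case of large $n$ in Theorem~\ref{thm:exact} is outlined in~\cite{GK} and follows from~\cite{BJ}. We have not found the statement for all $n$ in the literature.

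The proof in~\cite{GK}, which is also the one used in~\cite{BJ}, rests on a sampling method that Kr\'al', Norin, and Volec~\cite{KNV} developed for counting induced cycles. It starts from an edge and grows an induced path, choosing the fourth vertex before the third. The rotations of one cycle give rise to $k(k-1)$ sets of candidates, of several kinds. With the help of a structural property of second neighborhoods, one then works out which of these sets can contain a given vertex, separately for vertices with zero, one, and two neighbors on the cycle.

We keep the sampling inequality of~\cite{KNV}, as well as the idea from~\cite{KNV,GK} of bounding the contribution of each vertex. What changes is the way the cycle is sampled. We choose two opposite vertices first and then join them by two paths. A reflection argument bounds the $k-2$ later steps in terms of the degree alone, so there is no need to track candidate sets or second neighborhoods. In the inequality that remains, a trivial estimate handles every vertex with fewer than two neighbors on the cycle. Half of the degree per step also appears, for a different reason, in bounds on the number of shortest paths in graphs of bounded degree~\cite{BT,YZ}.

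\section{Main result}

Let $k=2m+1\ge7$, and let $G$ be as in Theorem~\ref{thm:main}. Denote by $t$ the number of its $k$-cycles; we may assume that $t>0$. We write $d(u,v)$ for distance in $G$ and $N(u)$ for the neighborhood of $u$. Logarithms are natural.

The graph $G$ has no closed walk of odd length less than $k$. Consequently, \emph{distances along a $k$-cycle equal distances in $G$}. Indeed, a shortcut between two vertices of the cycle would form, with the two arcs, two closed walks shorter than $k$, and one of them would be odd.

Choose $C=(v_i)_{i\in\mathbb{Z}_k}$ uniformly at random from the $2kt$ labeled $k$-cycles of $G$. Its distribution is invariant under rotations and reflections of the indices. Let
\[
F(u)=\{w: d(u,w)=m\},\qquad S(u,v)=\{w\in N(u): d(w,v)<d(u,v)\}.
\]
We reveal the vertices of $C$ in the order $v_0,v_m,v_{-m},v_{m-1},v_{-(m-1)},\ldots,v_1,v_{-1}$. Each $v_i$ lies in a set $A_i$ determined by the vertices revealed before it:
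\begin{align*}
A_0&=V(G),\\
A_m&=F(v_0),\\
A_{-m}&=N(v_m)\setminus S(v_m,v_0),\\
A_{\pm(j-1)}&=S(v_{\pm j},v_0)\qquad\text{for } 2\le j\le m.
\end{align*}

Consider the process that picks vertices in this order, each uniformly from its set, and stops if the set is empty. It produces a given labeled cycle $C$ with probability $p(C)=\prod_i|A_i|^{-1}$. These probabilities sum to at most one, so $\E\,p(C)\le 1/(2kt)$, and Jensen's inequality gives $\log(2kt)\le\E\sum_i\log|A_i|$. To absorb the factor $2k$, put $a_0=n/k$, $a_m=|A_m|/2$, and $a_i=|A_i|$ for all other~$i$. By the concavity of the logarithm,
\begin{equation}\label{eq:sampling}
\log t\;\le\;\E\sum_i\log a_i\;\le\;k\log\Big(\frac1k\,\E\sum_i a_i\Big).
\end{equation}
It therefore suffices to show that $\E\sum_i a_i\le n$.

\begin{clm}\label{clm:half}
We have $\E\sum_{i\ne0,m}a_i\le\frac{k-2}{2}\,\E|N(v_0)|$.
\end{clm}

\begin{proof}
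The sets $A_{-m}$ and $A_{m-1}$ partition $N(v_m)$, so together they contribute $\E|N(v_0)|$. Each of the other $k-4$ sets has the form $S(v_{\pm j},v_0)$ with $2\le j\le m$. By symmetry, its expected size equals both $\E|S(v_0,v_j)|$ and $\E|S(v_0,v_{-j})|$. But $S(v_0,v_j)$ and $S(v_0,v_{-j})$ are disjoint subsets of $N(v_0)$: a common vertex would be at distance $j-1$ from both $v_j$ and $v_{-j}$, and with the arc of length $k-2j$ between them this would give a closed walk of length $k-2$. So each of the $k-4$ sets contributes at most $\frac12\E|N(v_0)|$.
\end{proof}

For a vertex $w$ of $G$, let
\[
c(w)=|F(w)\cap C|+(k-2)\,|N(w)\cap C|.
\]
Applying Claim~\ref{clm:half}, averaging over the $k$ rotations of $C$, and double counting, we get
\begin{equation}\label{eq:sum}
\E\sum_i a_i\;\le\;\frac nk+\frac12\,\E\big(|F(v_0)|+(k-2)|N(v_0)|\big)\;=\;\frac nk+\frac1{2k}\,\E\sum_{w\in V(G)}c(w).
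\end{equation}

\begin{clm}\label{clm:vertex}
If $w$ has at most one neighbor on $C$, then $c(w)<2k-2$. Otherwise $N(w)\cap C=\{v_{i-1},v_{i+1}\}$ for some $i$, and $c(w)\le 2k-2$.
\end{clm}

\begin{proof}
In the first case, one vertex of $C$ adds at most $k-2$ to $c(w)$ and each of the others adds at most one, so $c(w)\le2k-3$.

In the second case, any two neighbors of $w$ on $C$ are at distance two in $G$, and hence along $C$. As $k\ge7$, there are exactly two of them, say $v_{-1}$ and $v_1$. Then $d(w,v_0)\le2<m$ and $d(w,v_{\pm j})\le j$ for $1\le j\le m$. Thus $F(w)\cap C\subseteq\{v_m,v_{-m}\}$, and $c(w)\le2+2(k-2)$.
\end{proof}

By Claim~\ref{clm:vertex}, the right-hand side of~\eqref{eq:sum} is at most $\frac nk+\frac{(2k-2)n}{2k}=n$. Now~\eqref{eq:sampling} gives $t\le(n/k)^k$.

Suppose that equality holds, and fix a $k$-cycle $C$. By Claim~\ref{clm:vertex}, every vertex has two neighbors on $C$, and the sets $V_i=N(v_{i-1})\cap N(v_{i+1})$ partition $V(G)$, with $v_i\in V_i$. They are independent, since $G$ has no triangle. If $u\in V_i$ and $w\in V_j$ with $j\ne i,i\pm1$, then substituting $u$ and $w$ for $v_i$ and $v_j$ gives a $k$-cycle. This cycle has no chord, so $u$ and $w$ are not adjacent. Hence $G$ is a subgraph of the blow-up of $C_k$ with parts $V_i$. An odd cycle in a blow-up meets every part, because deleting a part leaves a bipartite graph. So a blow-up has no odd cycle shorter than $k$, and its $k$-cycles correspond to the choices of one vertex from each part. We conclude that
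\begin{equation}\label{eq:blowup}
t\le\prod_i|V_i|,\quad\text{with equality exactly when $G$ is the whole blow-up.}
\end{equation}
By the AM--GM inequality, the product equals $(n/k)^k$ exactly when all parts have size $n/k$. This completes the proof of Theorem~\ref{thm:main}.\qed

\medskip

When $k$ does not divide $n$, we can use the fact that all but two of the numbers $a_i$ are integers.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Write $n=qk+r$ with $q\ge1$ and $0\le r<k$. Every balanced blow-up has $T=q^{k-r}(q+1)^r$ cycles of length $k$. Suppose first that, for some $k$-cycle of $G$, every vertex has two neighbors on it. Then~\eqref{eq:blowup} holds as above, so $t\le T$, with equality only for balanced blow-ups.

Otherwise, for every $C$ there is a vertex $w$ with at most one neighbor on $C$. If it has none, then $c(w)\le k$. If it has one, say $v_0$, then $F(w)\cap C\subseteq\{v_{\pm(m-1)},v_{\pm m}\}$. In both cases $c(w)\le k+2$, and~\eqref{eq:sum} gives
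\[
\E\sum_i a_i\le n-\frac{k-4}{2k}\le n-\frac3{14}.
\]
Let $\lambda=\log(1+1/q)$, and let $L(x)=\log q+\lambda(x-q)$ be the line that agrees with $\log x$ at $q$ and $q+1$. By concavity, $\log x\le L(x)$ for all positive $x$ outside $(q,q+1)$, in particular for all positive integers. For $x=q+s$ with $0<s<1$,
\[
\log x-L(x)=\log(1-s+se^{\lambda})-s\lambda\le\lambda^2/8.
\]
This is Hoeffding's lemma: as a function of $\lambda$, the middle expression vanishes at zero together with its derivative, and its second derivative is at most $1/4$. Only $a_0$ and $a_m$ can fail to be integers, so the first inequality in~\eqref{eq:sampling} yields
\[
\log t\le\E\sum_i L(a_i)+\frac{\lambda^2}{4}\le k\log q+r\lambda-\frac{3\lambda}{14}+\frac{\lambda^2}{4}<\log T,
\]
where the last step uses $0<\lambda\le\log2<6/7$.
\end{proof}

\section{Concluding remarks and open problems}

The argument does not cover pentagons, because of the inequality $2<m$ in Claim~\ref{clm:vertex}. For $k=5$, a vertex $w\ne v_0$ adjacent to $v_{-1}$ and $v_1$ has three vertices of $C$ in $F(w)$, so the claim fails already in a blow-up. Michael's graph shows that Theorem~\ref{thm:exact} itself is false for $k=5$. It would be interesting to find a comparably short proof of the bound $(n/5)^5$.

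In Theorem~\ref{thm:exact} it is not enough to forbid $C_{k-2}$ alone. Beke and Janzer~\cite{BJ} showed that balanced blow-ups then remain extremal for large $n$, but not for $k\le n\le3(k-1)/2$. One may ask for the least $n$ from which they are always extremal.

Finally, Grzesik and Kielak~\cite{GK} conjectured that $(n/k)^k$ also bounds the number of induced $k$-cycles in a triangle-free graph, for every $k\ge5$. Our proof does not apply in that setting, since an induced cycle may have shortcuts.

\end{document}
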